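\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}

\begin{document}
\title{Trapping law, inner states and level clusters in the lemon billiard B=1/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous theory of the sticky region of the lemon billiard $B=1/2$, which Lozej, Lukman and Robnik [Phys. Rev. E {\bf 103}, 012204 (2021)] investigated numerically. Classically, the orbits that alternate between the two arcs for $n$ collisions have measure asymptotic to $(3/\pi)(\ln n)^2/n$. Quantally, near each energy $\Lambda_n=k^2+3/8$, where $k=\pi(2n+1)/4$, the Dirichlet Laplacian contains, up to a power-small error, a free particle on a segment of length almost $\frac12\ln k$. For every large $n$ this has the following consequences.
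(i) Any fixed number of independent quasimodes of width $O(\ln^{-2}k)$ concentrate on the period-2 orbit. They stay there much longer than the Heisenberg time.
(ii) In each of two symmetry classes, the window $[\Lambda_n,\Lambda_n+\delta]$ contains at least $(1-o(1))\sqrt{2\delta}\,\ln k/2\pi$ exact levels, for $\ln^{-2}k\ll\delta\le k^{o(1)}$. The spectrum therefore has arbitrarily large clusters at explicit energies.
(iii) The same lower bound holds for the total probability that the eigenfunctions of the window assign to a strip of vanishing width.
(iv) Long-lived inner states make up a fraction at least $k^{-1/2-o(1)}$ of all states.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A central aim of quantum chaos is to read the classical motion from the spectrum and the eigenstates. In an ergodic billiard almost all eigenfunctions become uniformly distributed at high energy \cite{Shn,ZZ}, and the levels are expected to obey random matrix statistics \cite{BGS}. When regular and chaotic motion coexist, one expects a superposition of independent level sequences \cite{BR}. An ergodic system can imitate this second situation if some orbits remain trapped for times comparable to the Heisenberg time $t_H=2\pi\hbar/\Delta E$, where $\Delta E$ is the mean level spacing.

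The lemon billiard $B=1/2$ of Heller and Tomsovic \cite{HT} is a striking example. Two families of period-4 orbits cross at its period-2 orbit, where the Birkhoff normal form breaks down \cite{JZ}. Numerical work indicates ergodicity \cite{CMZZ} together with very strong stickiness \cite{Loz,LLR}. (The ergodicity theorem of Ref.~\cite{FH} concerns strongly asymmetric lemons. We never use ergodicity.) Lozej, Lukman and Robnik \cite{LLR} computed eigenstates for $640\lesssim k\lesssim2900$ and found two populations, inner and outer. They fitted the level spacings by the Berry-Robnik-Brody distribution, with an inner fraction $\mu_1$ that decreases with $k$, and attributed the separation to a cantorus. Their analysis is numerical. It gives no law for the trapping times, for the energies of the inner states or for their number.

The closest analytical work concerns the stadium. There the classical trapping probability and the correlations decay like $1/n$ \cite{Alt,CZ}. The standard bouncing ball quasimodes \cite{OH,BSS} have an energy width of order one, comparable to $\Delta E$. Following an observation of Zelditch \cite{Zel}, Hassell \cite{Has} used them to disprove quantum unique ergodicity for almost every stadium. Recently Li and Zworski \cite{LZ} obtained quasimodes of width $o(1)$, and localized eigenfunctions, in stretched stadia. Their result holds along a subsequence, for almost every stretching parameter, and without a rate. Averaging over a parameter gives no information on a prescribed table, and $B=1/2$ is an isolated value in the lemon family.

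In optical language our table is a confocal resonator. Its paraxial frequencies are the highly degenerate values $\pi(2n+1)/4$ \cite{BG}. Aberrations lift such degeneracies, and have been computed by formal perturbation theory \cite{Her,ZP,Jaf}. Rigorous bouncing ball quasimodes for stable diameters go back to Lazutkin \cite{Laz,LT}.

Here we show that in the lemon the degeneracy is lifted by the square of the dilation generator. In a logarithmic coordinate this operator describes a free particle, and the room available to it grows like $\ln k$. (The logarithmic phase volume of the Hamiltonian $xp$ is familiar from Berry and Keating \cite{BK}.) We obtain quasimodes much narrower than $\Delta E$ in one fixed table, at every threshold, with a rate and with unbounded multiplicity. They force clusters in the exact spectrum. To our knowledge these results and the classical trapping law are new.

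Section \ref{sec2} treats the classical billiard. Section \ref{sec3} reduces the Helmholtz equation to a one-dimensional problem. Sections \ref{sec4} and \ref{sec5} derive the consequences for the inner states and for the spectrum. Section \ref{sec6} compares them with the published eigenvalues, and Sec.~\ref{sec7} concludes.

\section{The lemon billiard (B=1/2) and its classical trapping law}\label{sec2}

We place the table as
\[
\Omega=\{x^2+y^2<1\}\cap\{(x-1)^2+y^2<1\}.
\]
Its area is ${\cal A}=2\pi/3-\sqrt3/2$. The centre $O=(0,0)$ of the right arc is the midpoint of the left arc, and vice versa for $O'=(1,0)$.

A collision is described by its arc, by the counterclockwise arclength $a\in(-\pi/3,\pi/3)$ from the midpoint of that arc, and by the counterclockwise angle $\theta$ from the inward normal to the outgoing velocity. We put $p=\sin\theta$. The bounce map $F$ preserves the probability measure $d\mu=(3/8\pi)\,da\,dp$ on the two arcs.

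On the right arc the outgoing velocity is $-(\cos(a+\theta),\sin(a+\theta))$ and the incoming one is $(\cos(a-\theta),\sin(a-\theta))$. These two lines meet the same circle again at the polar angles $a\pm2\theta+\pi$. Hence the preceding and the following collision are both on the other arc exactly in the region
\begin{equation}
\cD=\{|a|+2|\theta|<2\pi/3\}.
\end{equation}
It contains the cross $a\theta=0$ of bouncing ball orbits, and we take it as the sticky region.

The angular momentum about the centre of the arc being hit is $-p$. Passing from $O$ to $O'$ subtracts the $y$ component of the velocity. So if collision $m$ lies in $\cD$, then $p_{m+1}=\sin\theta_m-\sin(a_m+\theta_m)$ and $p_{m-1}=\sin\theta_m+\sin(a_m-\theta_m)$. That is,
\begin{equation}\label{rec}
p_{m\pm1}=\mp2\sin(a_m/2)\cos(\theta_m\pm a_m/2).
\end{equation}
By rotational symmetry this holds on both arcs. Let $T(z)=\min\{m\ge0:F^mz\notin\cD\}$ be the exit time.

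\begin{theorem}\label{thm1}
Let $z\in\cD$ with $a\theta\ne0$. Put $(u,v)=(|a|,|p|)$ if $a\theta<0$, and $(u,v)=(|p|,|a|)$ if $a\theta>0$. Then, uniformly in $z$,
\begin{equation}\label{exit}
\tfrac12\,uv\,T(z)=\bigl(1+O(v^2)\bigr)\ln(2/u)+O(1).
\end{equation}
Moreover,
\begin{equation}\label{tail}
\mu(T\ge n)=\frac3\pi\,\frac{(\ln n)^2}{n}\left[1+O\!\left(\frac{\ln\ln n}{\ln n}\right)\right].
\end{equation}
\end{theorem}

\begin{proof}
Consider the collisions $0\le m<T$, allowing $T=\infty$ for the moment, and put $r_m^2=a_m^2+\theta_m^2$. Both cosines in (\ref{rec}) lie in $(1/2,1]$. Therefore no $p_m$ vanishes, $p_{m-1}$ and $-p_{m+1}$ have the sign of $a_m$, and the sign of $a_m\theta_m$ alternates with $m$. Furthermore,
\begin{gather}
\ln\left|\frac{p_{m+1}}{p_{m-1}}\right|=-2\,{\rm artanh}\Bigl(\tan\theta_m\tan\frac{a_m}2\Bigr)=-a_m\theta_m\,e^{O(r_m^2)},\label{step}\\
|p_{m\pm1}|=|a_m|\,e^{O(r_m^2)},\qquad |p_m|=|\theta_m|\,e^{O(r_m^2)}.\label{comp}
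\end{gather}
These estimates are uniform, because in each case the quotient is a smooth, positive, even function on the closure of $\cD$ and equals $1$ at the origin. In particular $r_m^2\asymp p_m^2+p_{m\pm1}^2$, so consecutive $r_m$ are comparable.

By (\ref{step}), one of the sequences $|p_{2j}|$, $|p_{2j+1}|$ increases and the other decreases. Call them $u_j$ and $v_j$ respectively, for $0\le j\le j_*=\lfloor(T-1)/2\rfloor$. By (\ref{comp}), $u_0/u$ and $v_0/v$ are $e^{O(u^2+v^2)}$. For $j<j_*$ put
\[
\gamma_j^+=\ln(u_{j+1}/u_j),\qquad \gamma_j^-=\ln(v_j/v_{j+1}).
\]
Both lie in $(0,\ln2)$. By (\ref{step}) and (\ref{comp}), both equal $u_jv_je^{O(u_j^2+v_j^2)}$. Hence
\[
|\gamma_j^+-\gamma_j^-|\le C(\gamma_j^+u_j^2+\gamma_j^-v_j^2)\le C'(u_{j+1}^2-u_j^2+v_j^2-v_{j+1}^2).
\]
The right side telescopes, which gives $u_jv_j=u_0v_0e^{O(u_j^2+v_0^2)}$. Thus $u_0v_0=\gamma_i^+(1+O(u_i^2+v_0^2))$ for each $i<j_*$. Summing over $i<j$ and using $\sum_i\gamma_i^+u_i^2\le1/2$, we get
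\begin{equation}\label{sum}
j\,u_0v_0=\bigl(1+O(v_0^2)\bigr)\ln(u_j/u_0)+O(1).
\end{equation}
Since $u_j\le1$, this proves $T<\infty$.

A small neighbourhood of the origin stays in $\cD$ for two more collisions, whereas $T\le2j_*+2$. So $r_{2j_*}$ is bounded below, and therefore $u_{j_*}\ge c$ or $v_0\ge c$ for an absolute $c>0$. In the first case $\ln u_{j_*}=O(1)$. In the second case $|\ln u_{j_*}|\le\ln(1/u_0)=O(v_0^2)\ln(1/u_0)$. In both cases we may replace $u_{j_*}$ by $1$ in (\ref{sum}). Returning to $(u,v)$ and using $u^2\ln(2/u)=O(1)$ gives (\ref{exit}).

The cross cuts $\cD$ into eight quadrants, four on each arc. Each carries the measure $(3/8\pi)\,du\,dv$ and contains a square $(0,c)^2$. Put $\ell=\ln n$ and $u_*=\ell^{3/2}/n$. By (\ref{exit}), $T\ge n$ implies $v\le C\ln(2/u)/(nu)$. Splitting at $u=\ell/n$, we see that the part $u\le u_*$ of $\{T\ge n\}$ has area $O(\ell\ln\ell/n)$.

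For $u\ge u_*$ the same bound gives $v^2\ln(2/u)=O(1)$. So the condition $T\ge n$ lies between the two conditions $v\le(2\ln(2/u)\mp C)/(nu)$. Integrating over $u$ from $u_*$ to a constant gives the area $(\ell^2+O(\ell\ln\ell))/n$ per quadrant. This is (\ref{tail}).
\end{proof}

Every orbit off the cross thus leaves $\cD$. In particular $\cD$ contains no island and no cantorus. The trapping comes from the slow drift along the hyperbolas $uv\approx{\rm const}$, and exceeds that of the stadium by the factor $(\ln n)^2$.

This also affects correlations. Let $f$ be a bounded real observable whose infimum over $\cD$ exceeds its mean; there are smooth ones. Let $C_f(m)$ be its autocorrelation function. Restricting the variance of the Birkhoff sum to $\{T\ge n\}$ gives
\[
\sum_{|m|<n}(n-|m|)\,C_f(m)\ge c\,n^2\mu(T\ge n)\ge c'\,n(\ln n)^2 .
\]
Hence $\limsup_{m\to\infty}m\,C_f(m)/\ln m>0$. The $O(1/m)$ decay known for the stadium \cite{CZ} is false for the lemon.

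\section{The quantum billiard: Reduction of the Helmholtz equation to one dimension}\label{sec3}

\subsection{The effective Hamiltonian}

Let $H=-\Delta$ with Dirichlet boundary conditions. Since $\Omega$ is convex, the domain of $H$ is the Sobolev space $H^2(\Omega)\cap H_0^1(\Omega)$ \cite{Gri}. For a large integer $n$ put
\begin{equation}
k=\frac\pi4(2n+1),\qquad h=\frac1k,\qquad \Lambda_n=k^2+\frac38 .
\end{equation}
We work in the symmetry class that has parity $(-1)^n$ under $y\to-y$ and parity $\tau$ under $x\to1-x$. Either sign $\tau=\pm1$ is allowed. Let $P_\tau$ be the projector onto parity $\tau$.

Fix $0<\eta<1/4$, and put $M=\lceil1/(2\eta)\rceil+1$ and $N=5M$. For a parameter $1\le\lambda<k^{1/2-2\eta}$ define
\begin{equation}\label{par}
R=k^\eta,\qquad \rho=\frac1R,\qquad \sigma=\frac{\lambda R}{\sqrt k},\qquad L=\ln\frac\rho\sigma=\ln\frac{k^{1/2-2\eta}}\lambda .
\end{equation}
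All amplitudes $f(s)$, $g(s)$ below are supported in $\sigma\le|s|\le\rho$. Here $s$ will be the sine of the angle between a plane wave and the axis. We measure amplitudes by
\[
[f]_j=\max_{0\le i\le j}\lambda^{-i}\|s^if^{(i)}\|,
\]
where $\|\cdot\|$ is the $L^2$ norm. The dilation generator is $D=-i(s\partial_s+\frac12)$. In this section all constants depend only on $\eta$.

\begin{proposition}\label{prop}
For all large $n$ there is a linear map $\Phi$ with the following properties. It takes amplitudes $g\in H^N(\mathbb R)$ of parity $(-1)^n$ to functions in the domain of $H$ that belong to the chosen symmetry class. For $0\le\delta\le\lambda^2$,
\begin{align}
\bigl|\,\|\Phi g\|-\|g\|\,\bigr|&\le CR^{-1}[g]_N,\label{Pa}\\
\|\Phi g\|_{L^2(\Omega\cap\{|y|>R^{-1/2}\})}&\le CR^{-1}[g]_N,\label{Pb}\\
\|(H-\Lambda_n-\delta)\Phi g\|&\le\|(\tfrac12D^2-\delta)g\|+C\lambda^2R^{-1}[g]_N.\label{Pc}
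\end{align}
\end{proposition}

The rest of this section is the proof. We use the abbreviations
\[
\nu=\frac\lambda\sigma=\frac{\sqrt k}R,\qquad b=\frac{h\lambda^2}{R^2},\qquad Q=h\partial_s^2,\qquad K=(s\partial_s+1)^2,
\]
and the truncated exponentials $e_\pm(Q)=\sum_{j<M}(\pm iQ/2)^j/j!$. The boundary condition will be solved to accuracy $b$. The definitions give $h\nu^2=R^{-2}$, $h\lambda^2\le R^{-4}$ and $R^{-2M}\le hR^{-2}\le b$, as well as
\begin{equation}\label{size}
\|f^{(j)}\|\le\nu^j[f]_j,\qquad [Qf]_j\le R^{-2}[f]_{j+2},\qquad [Kf]_j+[(s^2f)'']_j\le C\lambda^2[f]_{j+2}.
\end{equation}

\subsection{Plane wave superpositions on the two arcs}

With $c(s)=\sqrt{1-s^2}$, the functions
\[
W_\pm f(x,y)=\sqrt{\frac k{2\pi}}\int e^{ik(\pm xc(s)+ys)}f(s)\,ds
\]
solve the Helmholtz equation exactly and focus at $O$. Their value at $x=0$ is the unitary Fourier transform $\cF f(y)$, which satisfies $y\,\cF f=ih\,\cF f'$. By Plancherel's theorem, $W_\pm f$ has norm $\|f\|$ on every vertical line.

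In the next two lemmas the error terms are in $L^2$ of the arc. On both arcs, arclength is comparable to $dy$.

\begin{lemma}[left arc]\label{left}
On the part $|y|\le k^{-1/2}$ of the left arc,
\[
W_\pm f=\cF\Bigl(e_\mp(Q)f\pm\frac{ih}4(s^2f)''\Bigr)+O(b\,[f]_{3M}).
\]
On the rest of that arc, $W_\pm f=O(b\,[f]_{3M})$.
\end{lemma}

\begin{proof}
The arc is $x=X(y)=1-\sqrt{1-y^2}$, with $X\le y^2$ and $X=y^2/2+O(y^4)$.

For $|y|\ge k^{-1/2}$ write the phase as $ky\,(s\pm c(s)X/y)$. The $s$ derivative of the bracket is at least $1/2$, and its higher derivatives are bounded. Integrating by parts $3M$ times gives
\[
|W_\pm f|\le C\sqrt k\,\bigl(\nu/k|y|\bigr)^{3M}[f]_{3M}\le C\sqrt k\,R^{-3M}[f]_{3M}\le Cb\,[f]_{3M}.
\]

For $|y|\le k^{-1/2}$ we have $kX\le1$. With $q=1-c$,
\[
W_\pm f=e^{\pm ikX}\sum_{j\ge0}\frac{(\mp ikX)^j}{j!}\,\cF(q^jf).
\]
We estimate the terms, omitting the factor $[f]_{3M}$ from the bounds.

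For $j\ge2$ use $(kX)^j\le k^2y^4$ and $\|k^2y^4\cF(q^jf)\|=h^2\|(q^jf)^{(4)}\|\le Cj^4h^2\lambda^4$. These terms sum to $O(b)$.

For $j=1$ use $kXe^{\pm ikX}=ky^2/2+O(k^2y^4)$. The error is at most $Ch^2\|(qf)^{(4)}\|\le Ch^2\lambda^2\nu^2=Cb$. Replacing $q$ by $s^2/2$ costs a further $Ch\lambda^2\rho^2=Cb$. What remains is $\mp\frac i4ky^2\cF(s^2f)=\pm\frac{ih}4\cF((s^2f)'')$.

For $j=0$, replacing $X$ by $y^2/2$ costs $C\|ky^4\cF f\|\le Ch^3\nu^4\le Cb$. Finally $ky^2\cF f=-\cF(Qf)$. So Taylor's formula gives $e^{\pm iky^2/2}\cF f=\cF(e_\mp(Q)f)+O(\|Q^Mf\|)$, and this error is $O(R^{-2M})=O(b)$.
\end{proof}

For the right arc put $Jf(\varphi)=f(\sin\varphi)\cos\varphi$ for $|\varphi|<\pi/2$, extended by zero. Differentiating twice gives
\begin{equation}\label{JK}
\partial_\varphi^2Jf=J\bigl((1-s^2)f''-3sf'-f\bigr)=J(\partial_s^2-K)f .
\end{equation}

\begin{lemma}[right arc]\label{right}
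With $\vartheta=k-\pi/4$, for $|a|\le\pi/3$,
\[
W_\pm f(\cos a,\sin a)=e^{\pm i\vartheta}\Bigl(1\mp\frac{ih}8\Bigr)\bigl(J\,e_\mp(Q-hK)f\bigr)(\pm a)+O(b\,[f]_{3M}).
\]
\end{lemma}

\begin{proof}
Substituting $s=\sin\varphi$, the left side becomes $\sqrt{k/2\pi}\int e^{\pm ik\cos(\pm a-\varphi)}Jf(\varphi)\,d\varphi$. On the support $|\pm a-\varphi|\le\pi/2$. Choose a smooth even cutoff $\chi$, equal to $1$ on $[-\pi/2,\pi/2]$ and supported in $(-3\pi/4,3\pi/4)$. For the upper sign the integral is then a convolution, with Fourier multiplier
\[
m(\omega)=\sqrt{\frac k{2\pi}}\int\chi(t)\,e^{ik\cos t-i\omega t}\,dt .
\]
For the lower sign the multiplier is $\overline{m(\omega)}$.

If $\xi=h\omega$ satisfies $|\xi|\le1/2$, the phase has the single nondegenerate critical point $t=-\arcsin\xi$. Stationary phase with a parameter \cite[Sec.~7.7]{Hor} gives, uniformly in $\xi$,
\[
m(\omega)=e^{ik(\sqrt{1-\xi^2}+\xi\arcsin\xi)-i\pi/4}(1-\xi^2)^{-1/4}\bigl(1+h\,m_1(\xi)+O(h^2)\bigr),
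\]
with $m_1$ smooth. At $\xi=0$ the correction comes from the term $ikt^4/24$ of the phase. Its Gaussian mean is $(ik/24)\cdot3/(ik)^2$, so $m_1(0)=-i/8$. Expanding in $\xi$ we get
\[
m(\omega)=e^{i\vartheta}(1-ih/8)\,e^{ih\omega^2/2}+O\bigl(h^2(1+\omega^2)+h^3\omega^4\bigr).
\]
For $|\xi|>1/2$ this estimate is trivially true, since $|m|\le C\sqrt k$ and $h^3\omega^4\ge k/16$.

Applied to $Jf$, the error is $O(h^2\nu^2+h^3\nu^4)[f]_4=O(b)[f]_4$. Replacing the multiplier $e^{\pm ih\omega^2/2}$ by the operator $e_\mp(h\partial_\varphi^2)$ costs $O(R^{-2M})[f]_{2M}$. Now apply (\ref{JK}).
\end{proof}

\subsection{Matching the two reflections}

Put $G=\frac12D^2+\frac38$. Since $(s^2g)''=(s\partial_s+1)(s\partial_s+2)g$, we have the identity
\begin{equation}\label{key}
\tfrac12Kg-\tfrac14(s^2g)''-\tfrac18g=\tfrac14s\partial_s(s\partial_s+1)g-\tfrac18g=-\tfrac12Gg .
\end{equation}
This is the origin of the effective Hamiltonian and of the shift $3/8$.

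By homogeneity we may assume $[g]_N=1$. Define
\begin{equation}\label{ansatz}
g_\pm=e_\pm(Q)g\mp\frac{ih}4(s^2g)'',\qquad
\Psi_0=W_+g_+-W_-g_-+\frac{ihx}2\,(W_++W_-)Gg .
\end{equation}
Then $[g_\pm]_{3M}\le C$ and $[Gg]_{3M}\le C\lambda^2$, and $\Psi_0$ has parity $(-1)^n$ in $y$.

We insert (\ref{ansatz}) into the two lemmas and multiply out the polynomials. Call $hK$, $h\partial_s^2s^2$ and $h/8$ the small factors. By (\ref{size}), each small factor has size $O(h\lambda^2)$, and $Q$ has size $O(R^{-2})$. So any product of a small factor with $Q$ or with another small factor is $O(b)$. The terms containing only $Q$ give $e_\mp(Q)e_\pm(Q)g=g+O(R^{-2M})$. At most $N$ derivatives of $g$ are involved.

On the left arc, for $|y|\le k^{-1/2}$, the two terms $\frac{ih}4(s^2g)''$ cancel, and $W_\pm g_\pm=\cF g+O(b)$ for both signs. The last term of $\Psi_0$ is $O(h^2\lambda^2)=O(b)$, because $x\le h$ there. On the rest of this arc every term is $O(b)$ by Lemma \ref{left}. Thus $\Psi_0=O(b)$ on the left arc.

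On the right arc, Lemma \ref{right} and (\ref{key}) give
\[
W_\pm g_\pm=e^{\pm i\vartheta}\Bigl(J\bigl(g\mp\tfrac{ih}2Gg\bigr)\Bigr)(\pm a)+O(b).
\]
Also $W_\pm Gg=e^{\pm i\vartheta}(JGg)(\pm a)+O(\lambda^2R^{-2})$, and $x=1+O(\rho^2)$ on the support of $JGg$. So the last term of $\Psi_0$ cancels the terms containing $G$, and
\[
\Psi_0=e^{i\vartheta}Jg(a)-e^{-i\vartheta}Jg(-a)+O(b).
\]
The explicit terms cancel, because $e^{2i\vartheta}=(-1)^n$ is the parity of $g$. We have shown that
\begin{equation}\label{bdry}
\|\Psi_0\|_{L^2(\partial\Omega)}\le Cb .
\end{equation}

In the interior put $W=W_+-W_-$. We have $(-\Delta-k^2)(xW_\pm f)=\mp2ikW_\pm(cf)$, and $c=1+O(\rho^2)$ on the support. Hence, in $L^2(\Omega)$,
\begin{equation}\label{int}
(-\Delta-k^2)\Psi_0=W(c\,Gg)=WGg+O(\lambda^2R^{-2}),\qquad \Psi_0=Wg+O(R^{-2}).
\end{equation}

\subsection{The exact boundary condition and the norm}

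We now remove the boundary error. The use of Rellich's identity for this purpose is standard in eigenvalue inclusion bounds \cite{BH}. A correction at complex energy also appears in Ref.~\cite{LZ}.

Let $\zeta=k^2+ik$, and define
\[
\Psi_1=(H-\zeta)^{-1}(-\Delta-\zeta)\Psi_0,\qquad \Phi g=P_\tau\Psi_1 .
\]
The function $\Phi g$ lies in the domain of $H$ and in the required symmetry class. The difference $w=\Psi_0-\Psi_1$ solves $(-\Delta-\zeta)w=0$ and equals $\Psi_0$ on the boundary. With $\phi=(H-\bar\zeta)^{-1}w$, Green's formula gives
\[
\|w\|^2\le\|\Psi_0\|_{L^2(\partial\Omega)}\,\|\partial_{\bf n}\phi\|_{L^2(\partial\Omega)}.
\]
By the spectral theorem $k\|\phi\|\le\|w\|$ and $\|(H-k^2)\phi\|\le\|w\|$. It follows that $\|\nabla\phi\|^2\le2\|w\|^2$.

Let ${\bf r}$ be measured from the centre of the table, so that ${\bf r}\cdot{\bf n}\ge1/2$ on the boundary. Rellich's identity reads
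\[
\oint({\bf r}\cdot{\bf n})\,|\partial_{\bf n}\phi|^2=2k^2\|\phi\|^2-2\,{\rm Re}\,\langle(H-k^2)\phi,{\bf r}\cdot\nabla\phi\rangle ,
\]
and its right side is at most $C\|w\|^2$. Together with (\ref{bdry}) this gives $\|w\|\le Cb$.

By construction $(H-k^2)\Psi_1=(-\Delta-k^2)\Psi_0-ikw$, and $kb=\lambda^2R^{-2}$. So (\ref{int}) yields
\begin{equation}\label{inter}
\Phi g=P_\tau Wg+O(R^{-2}),\qquad (H-\Lambda_n-\delta)\Phi g=P_\tau W(\tfrac12D^2-\delta)g+O(\lambda^2R^{-2}).
\end{equation}

It remains to compute the norm of
\[
P_\tau Wf=i\,\cF\bigl([\sin kxc+\tau\sin k(1-x)c]\,f\bigr).
\]
On the infinite strip $0<x<1$, Plancherel's theorem gives the squared norm
\[
\int|f|^2\bigl(1-\tau\cos kc(s)+O(h)\bigr)\,ds .
\]
Since $|c'(s)|\ge|s|\ge\sigma$, one integration by parts bounds the cosine term by $Ch\lambda\sigma^{-2}[f]_1^2\le CR^{-2}[f]_1^2$. Next, for each $x\in[0,1]$,
\begin{equation}\label{mom}
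\|y^2W_\pm f(x,\cdot)\|=h^2\|(e^{\pm ikxc}f)''\|\le C(\rho^2+h+h\rho\nu+h^2\nu^2)[f]_2\le C\rho^2[f]_2 .
\end{equation}
Points of the strip outside $\Omega$ satisfy $y^2\ge d(x)=\min(x,1-x)$. By (\ref{mom}), they contribute at most $C[f]_2^2\int_0^1\min(1,\rho^4/d^2)\,dx\le C\rho^2[f]_2^2$ to the squared norm. Therefore
\[
\bigl|\,\|P_\tau Wf\|_{L^2(\Omega)}-\|f\|\,\bigr|\le CR^{-1}[f]_2 .
\]
Taking $f=g$ and $f=(\frac12D^2-\delta)g$, and using (\ref{inter}), proves (\ref{Pa}) and (\ref{Pc}). Finally (\ref{mom}) and (\ref{inter}) give (\ref{Pb}). Proposition \ref{prop} is proved.

\section{The inner states: Localization, lifetime and number}\label{sec4}

The substitution
\[
g(s)=({\rm sgn}\,s)^n\,(2|s|)^{-1/2}\,w(t),\qquad t=\ln(|s|/\sigma)\in(0,L),
\]
is an isometry, and it turns $\frac12D^2$ into $-\frac12\partial_t^2$. The standing waves $\sin(\pi jt/L)$ on this segment have the energies
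\[
\delta_j=\frac{\pi^2j^2}{2L^2}.
\]

Let $\cI$ be a set of positive integers $j$ with $\pi j/L\le\lambda$. Let $V(\cI)$ consist of those combinations of the corresponding sines whose derivatives of order less than $N$ vanish at both ends. The even derivatives vanish automatically, so
\begin{equation}\label{dim}
\dim V(\cI)\ge|\cI|-N .
\end{equation}
Extended by zero, these functions belong to $H^N(\mathbb R)$. By orthogonality of the sines and of the cosines, they satisfy $\|w^{(i)}\|\le\lambda^i\|w\|$ for $i\le N$. Since $s^i\partial_s^i$ is a polynomial of degree $i$ in $D$, we get $[g]_N\le C\|g\|$.

By Proposition \ref{prop}, $\Phi$ is therefore an isometry on $V(\cI)$ up to a factor $1+O(R^{-1})$. In particular it is injective there. Every $\Psi\in\Phi V(\cI)$ satisfies
\begin{equation}\label{block}
\|(H-\Lambda_n-\delta)\Psi\|\le\Bigl(\max_{j\in\cI}|\delta_j-\delta|+C\lambda^2R^{-1}\Bigr)\|\Psi\|,\qquad 0\le\delta\le\lambda^2 .
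\end{equation}

We call these functions \emph{inner states}. By (\ref{Pb}) they live in a strip of width $O(k^{-\eta/2})$ about the axis. By (\ref{inter}) they consist, up to a vanishing error, of plane waves within an angle $O(k^{-\eta})$ of it. Thus they concentrate on the period-2 orbit.

\begin{theorem}\label{thm2}
The following hold for all large $n$, in each of the two symmetry classes of $y$ parity $(-1)^n$.

(a) For each fixed $d$ there is a $d$-dimensional space of inner states with
\[
\|(H-\Lambda_n)\Psi\|\le C_d(\ln k)^{-2}\|\Psi\| .
\]

(b) For each fixed $0<\gamma<1$ there is a space of inner states of dimension at least $\frac{1-\gamma}{4\pi}k^{\gamma/2}\ln k-C_\gamma$ with
\[
\|(H-\Lambda_n)\Psi\|\le k^\gamma\|\Psi\| .
\]
\end{theorem}

\begin{proof}
Use (\ref{dim}) and (\ref{block}) with $\delta=0$. For (a) take $\eta=1/8$, $\lambda=1$ and $\cI=\{1,\dots,d+N\}$, so that $L=\frac14\ln k$. For (b) take $\eta=(1-\gamma)/8$, $\lambda=k^{\gamma/2}$ and all $j\le\lambda L/\pi$. Then $L=\frac{1-\gamma}4\ln k$ and $\delta_j\le\lambda^2/2$.
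\end{proof}

For the evolution $i\partial_t\Psi=H\Psi$, the Heisenberg time $t_H={\cal A}/2$ is a constant, and one flight along the axis takes the time $1/2k$. We have
\[
\|e^{-itH}\Psi-e^{-it\Lambda_n}\Psi\|\le|t|\,\|(H-\Lambda_n)\Psi\| .
\]
The states in (a) therefore remain localized for any time $o(\ln^2k)\,t_H$. The stickiness is thus never overcome within the Heisenberg time, however high the energy.

The states in (b) remain localized for $o(k^{1-\gamma})$ collisions. The Weyl density of levels in one class is ${\cal A}/16\pi$, so on average ${\cal A}k/8$ levels lie between its successive thresholds $\Lambda_n$ and $\Lambda_{n+2}$. Relative to this number, the inner states form a fraction at least $c_\gamma k^{\gamma/2-1}\ln k$, for every $\gamma<1$. This is a rigorous lower bound $k^{-1/2-o(1)}$ for the population whose size is described in Ref.~\cite{LLR} by the fitted parameter $\mu_1$.

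\section{The spectral statistics: Clusters of levels}\label{sec5}

We now turn to the exact spectrum. Let $E_j$ and $\psi_j$ be the eigenvalues and orthonormal eigenfunctions in one of the two classes of $y$ parity $(-1)^n$.

\begin{theorem}\label{thm3}
Fix $0<\varepsilon<1/2$ and put $L=(\frac12-\varepsilon)\ln k$.

(a) There is $C_\varepsilon$ such that, for all large $n$ and all $0\le\delta'<\delta''\le k^{\varepsilon/5}$,
\begin{equation}\label{count}
\#\{j:\delta'\le E_j-\Lambda_n\le\delta''\}\ge\frac L\pi\bigl(\sqrt{2\delta''}-\sqrt{2\delta'}\bigr)-C_\varepsilon .
\end{equation}

(b) If $\delta=\delta(n)\le k^{\varepsilon/5}$ and $\delta\ln^2k\to\infty$, then
\begin{equation}\label{weight}
\sum_{0\le E_j-\Lambda_n\le\delta}\ \int_{\Omega\cap\{|y|\le k^{-\varepsilon/5}\}}|\psi_j|^2\ \ge\ (1-o(1))\,\frac L\pi\sqrt{2\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\eta=4\varepsilon/9$ and $\lambda=k^{\eta/4}$. Then (\ref{par}) gives the stated $L$. Also $\lambda^2R^{-1}=R^{-1/2}=k^{-2\varepsilon/9}$, and $k^{\varepsilon/5}\le\lambda^2/2$ for large $n$.

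(a) Let $\cI$ be the set of $j\ge1$ with $\delta_j\in[\delta',\delta'']$, with its first and last elements removed. Then $|\cI|\ge(L/\pi)(\sqrt{2\delta''}-\sqrt{2\delta'})-3$. The remaining $\delta_j$ are at a distance at least $3\pi^2/2L^2$ from both endpoints. For large $n$ this exceeds the error $Ck^{-2\varepsilon/9}$ in (\ref{block}).

Let $E$ and $r$ be the centre and the half-width of $[\Lambda_n+\delta',\Lambda_n+\delta'']$. By (\ref{block}), $\|(H-E)\Psi\|\le r\|\Psi\|$ on $\Phi V(\cI)$. Suppose the window contained fewer than $\dim V(\cI)$ levels. Then some nonzero $\Psi\in\Phi V(\cI)$ would be orthogonal to all its eigenfunctions, and would satisfy $\|(H-E)\Psi\|>r\|\Psi\|$. This is a contradiction. So (\ref{count}) holds with $C_\varepsilon=N+3$.

(b) Let $\Pi$ be the spectral projector of the window within the class, and let $\chi$ be the indicator of the strip. The left side of (\ref{weight}) is the squared Hilbert-Schmidt norm of $\Pi\chi$.

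Put $j_0=(L/\pi)\sqrt{2\delta}$. Then $j_0\to\infty$ and $\delta_j=\delta(j/j_0)^2$. Fix an integer $m\ge3$, and divide the integers in $[j_0/m,\ j_0-j_0/m]$ into at most $m^4$ blocks, each of diameter at most $j_0/m^4$. The energies of a block lie within $\delta/m^4$ of their midpoint. That midpoint is at a distance at least $\delta/m^2$ from both $0$ and $\delta$. The error in (\ref{block}) is $o(\delta)$.

Hence a unit vector $g$ in the space $V(\cI)$ of any block satisfies $\|(1-\Pi)\Phi g\|\le m^{-2}+o(1)$. By (\ref{Pa}) and (\ref{Pb}),
\[
\|\Pi\chi\Phi g\|\ge1-m^{-2}-o(1).
\]
The spaces of different blocks are orthogonal. By (\ref{dim}), their sum has dimension at least $(1-2/m-o(1))j_0$, and $\Phi$ has norm $1+o(1)$ on it. Summing over orthonormal bases of the blocks gives
\[
\|\Pi\chi\|_{\rm HS}^2\ge(1-2/m)(1-m^{-2})^2\,j_0\,(1-o(1)).
\]
Since $m$ is arbitrary, (\ref{weight}) follows.
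\end{proof}

Letting $\varepsilon\to0$ gives the constant quoted in the abstract. The bound (\ref{count}) has the inverse square root density of a one-dimensional band edge. It exceeds the Weyl mean ${\cal A}\delta/16\pi$ by an unbounded factor throughout the range $\ln^{-2}k\ll\delta\ll\ln^2k$.

With $\varepsilon=1/4$ we find, for every fixed $d$ and all large $n$, at least $d$ levels of one symmetry class in
\begin{equation}
\Bigl[\Lambda_n,\ \Lambda_n+\frac{8\pi^2(d+C_{1/4})^2}{\ln^2k}\Bigr].
\end{equation}
Thus each of the four desymmetrized spectra contains arbitrarily many consecutive levels in an arbitrarily small fraction of one mean spacing. This happens at every large threshold of the appropriate parity, at energies known in closed form.

Part (b) gives an alternative for individual eigenfunctions. Either the number of levels in $[\Lambda_n,\Lambda_n+\delta]$, divided by $\sqrt\delta\ln k$, tends to infinity. Or a sequence of eigenfunctions keeps a fixed positive probability in a strip of vanishing width, and quantum unique ergodicity fails. This is the reasoning of Ref.~\cite{Zel}, with a bounded number of levels replaced by a number that may grow like $\ln k$.

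\section{Additional comments}\label{sec6}

The thresholds can be compared with the eigenvalues printed in the figure captions of Ref.~\cite{LLR}. The table lists the first three wavenumbers of their Fig.~3 and the first of their Fig.~6. The offsets are obtained by subtraction and play no role in the proofs.
\begin{center}
\begin{tabular}{cccc}
\hline
$\sqrt E$ from Ref.~\cite{LLR}&$\quad n\quad$&$\quad\pi(2n+1)/4\quad$&$E-\Lambda_n$\\
\hline
641.670665&408&641.670299&0.09\\
654.237553&416&654.236670&0.78\\
647.954107&412&647.953485&0.43\\
643.241487&409&643.241096&0.13\\
\hline
\end{tabular}
\end{center}
Neighbouring thresholds are about $2000$ apart at these energies, and all four offsets lie between $0$ and $1$. The other eight inner states of their Fig.~6 lie between about $10$ and $420$ above a threshold.

A window of fixed width has a guaranteed cluster of order $\ln k$ levels, while the mean number of levels between thresholds is of order $k$. Theorem \ref{thm3} is therefore compatible with the expectation of Ref.~\cite{LLR} that the overall spacing distribution tends to the random matrix one. It shows that this universality cannot hold uniformly along the spectrum.

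The classical and quantum results share one mechanism. The product $uv$ of Theorem \ref{thm1} is the classical counterpart of $h|D|$. The factor $\ln(2/u)$ in the exit time corresponds to the distance to be travelled along the segment $(0,L)$.

\section{Discussion and conclusions}\label{sec7}

We have derived the stickiness of the lemon billiard $B=1/2$ and its inner states from the geometry of the table. The classical survival probability is asymptotic to $(3/\pi)(\ln n)^2/n$, and the trapping region contains no cantorus. The inner states behave as standing waves on a segment of length almost $\frac12\ln k$, above the thresholds $\pi^2(2n+1)^2/16+3/8$. The lowest of them outlive the Heisenberg time, and they force unbounded clusters in the exact spectrum. None of these statements requires ergodicity or a generic choice of parameter.

Several questions remain open. Our quantum counting results are lower bounds, and we have not proved matching upper bounds. The inequality (\ref{weight}) controls a sum over a window, so it does not by itself show that single eigenfunctions concentrate. By Sec.~\ref{sec5}, that would follow from an upper bound $O(\ln k)$ on the number of levels in $[\Lambda_n,\Lambda_n+1]$ for infinitely many $n$. Finally, the Brody exponent and the beta distribution of the localization measure found in Ref.~\cite{LLR} concern the outer states, which the present method does not reach.

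\end{document}
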